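\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\let\epsilon\varepsilon

\begin{document}
\title{A counting proof that epsilon multiplicity is a limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky has recently shown that $\ell_R((I^n)^{\rm sat}/I^n)/n^d$ converges for every ideal $I$ of every Noetherian local ring $R$ of dimension $d$. We give a short, self-contained proof. It rests on an inequality for powers of ideals, obtained by counting the cosets of $q\ZZ^d$ in $\ZZ^d$, and it uses neither Okounkov bodies nor Amao multiplicities. The same argument gives the associativity formula for epsilon multiplicity and its expression as a limit of Amao multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

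Ulrich and Validashti introduced epsilon multiplicity in \cite{UV} to detect integral dependence of ideals and modules which need not have finite colength. For an ideal $I$ of a Noetherian local ring $(R,m_R)$ of dimension $d$, it is the number
$$
\epsilon(I)=\limsup_{n\rightarrow\infty}\frac{\ell_R((I^n)^{\rm sat}/I^n)}{n^d/d!},
$$
where $\ell_R$ denotes length and $J^{\rm sat}=J:m_R^{\infty}$. This number is sometimes irrational \cite{CHST}, so the lengths need not be eventually polynomial in $n$. Cutkosky proved that the limsup is a limit for analytically unramified rings in Corollary 6.3 \cite{C2}, and he has now removed that hypothesis. Our purpose is to give a simpler proof of his theorem.

\begin{Theorem}\label{Limit}(Theorem 1.1 \cite{C6})
For every ideal $I$ of a Noetherian local ring $R$ of dimension $d$, the sequence
$$
\frac{\ell_R((I^n)^{\rm sat}/I^n)}{n^d/d!}
$$
converges to the real number $\epsilon(I)$.
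\end{Theorem}

The proof also gives the associativity formula. Let ${\rm Min}_d(R)$ be the set of primes $P$ of $R$ with $\dim R/P=d$.

\begin{Theorem}\label{Assoc}(Theorem 1.2 \cite{C6})
With $R$ and $I$ as in Theorem \ref{Limit},
$$
\epsilon(I)=\sum_{P\in{\rm Min}_d(R)}\ell_{R_P}(R_P)\,\epsilon(I(R/P)).
$$
\end{Theorem}

If $A\subset B$ are ideals of $R$ with $\ell_R(B/A)<\infty$, then $\ell_R(B^p/A^p)$ is a polynomial in $p$ of degree at most $d$ for large $p$ (\cite{Am}, \cite{R}). The Amao multiplicity is
$$
a(A,B)=\lim_{p\rightarrow\infty}\frac{\ell_R(B^p/A^p)}{p^d/d!}.
$$
The next formula is due to Cutkosky and Landsittel \cite{CL} for analytically unramified rings, to Landsittel \cite{L} when the nilradical of $\hat R$ has dimension less than $d$, and to Cutkosky in general.

\begin{Theorem}\label{Amao}(Theorems 1.3 and 3.1 \cite{C6})
With $R$ and $I$ as in Theorem \ref{Limit},
$$
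\epsilon(I)=\lim_{n\rightarrow\infty}\frac{a(I^n,(I^n)^{\rm sat})}{n^d}.
$$
\end{Theorem}

In \cite{C6}, Theorem \ref{Limit} is deduced from Theorem \ref{Amao}. The latter is proven there using the associativity formula of Kirby and Rees \cite{KR}, a bigraded Hilbert polynomial estimate, and repeated applications of Theorem 4.1 \cite{CL}. That theorem depends on the counting and approximation theorems for Okounkov bodies (\cite{Ok}, \cite{LM}, \cite{KK}) and on an estimate of Izumi type. To apply it one also needs a linear bound on the primary components of powers \cite{Sw}.

We use none of these results, and we do not assume the analytically unramified case. Our starting point is the following observation. Let $w$ be a valuation with value group $\Gamma\cong\ZZ^d$, and let $x$ run through $q^d$ elements whose values represent $\Gamma/q\Gamma$. Then the value of $f^qx$ determines both $w(f)$ and $x$. So each value of an ideal $J$ produces $q^d$ values of $J^q$, with no repetitions. This gives the inequality of Theorem \ref{Count}. Applied to the Rees valuations of $I$, it bounds the normalized length at all large $N$ from below by the normalized length at a fixed $n$, up to an error which vanishes as $n$ grows. Hence the liminf is at least the limsup. Nilpotents are handled by carrying out this comparison on each factor of a prime filtration. The outside results that we need are all in the textbooks \cite{HS} and \cite{Ma}.

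Several ingredients come from earlier work. Computing lengths from the graded pieces of a valuation of rational rank $d$ is the method of \cite{Ok}, \cite{LM} and \cite{KK}. It was adapted to local rings in \cite{C2}, where graded pieces are also compared by multiplication (Lemma 4.4). Theorem \ref{Count} is modeled on arguments in characteristic $p$: the Frobenius length comparisons of Polstra and Tucker \cite{PT}, and the study of values of Frobenius powers by Hern\'andez and Jeffries \cite{HJ} and by Das and Meng \cite{DM}. Katz and Validashti \cite{KV} related the $j$-multiplicity and epsilon multiplicity to Rees valuations. From \cite{C6} we take the upper bound by a prime filtration and the Artin--Rees lemma (Lemma 3.3 and Theorem 3.4 there), and the device of lifting saturations by an element which kills a power of a minimal prime (in the proof of Theorem 3.2 there). Both are proven below in the form we need. For the analogous limit problem for line bundles on nonreduced schemes, see N\'u\~nez \cite{N}.

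Section \ref{PrelimSec} collects standard facts. Theorems \ref{Limit} and \ref{Assoc} are proven in Section \ref{MainSec}. Theorem \ref{Amao}, which plays no part in their proofs, is derived in Section \ref{AmaoSec}.

\section{Preliminary results}\label{PrelimSec}

All local rings are Noetherian, and we write $\ell$ for length. Given an ideal $I$ of a local ring $R$ and a finitely generated $R$-module $M$, put
$$
h_M(n)=\ell(H^0_{m_R}(M/I^nM)).
$$
Thus $h_R(n)=\ell((I^n)^{\rm sat}/I^n)$.

\begin{Lemma}\label{Error}
Let $I$ be a proper ideal of a local ring $R$ of dimension $d$. Let $A_n\subset I^n$ be ideals with $IA_n\subset A_{n+1}$ for all $n\ge 0$. Then
$$
\ell(H^0_{m_R}(I^n/A_n))=O(n^{d-1}).
$$
Further, $h_R(n)=O(n^d)$, so $\epsilon(I)$ is finite.
\end{Lemma}

\begin{proof}
If $d=0$ then $I$ is nilpotent and the lemma is clear, so let $d>0$. The module $T=\oplus_nH^0_{m_R}(I^n/A_n)$ is an ideal in a graded quotient of the Rees algebra $\oplus_nI^n$. Hence it is finitely generated, and is killed by some $m_R^k$. The ring $\oplus_nI^n/m_R^kI^n$ is standard graded over an Artinian ring. Its dimension is the analytic spread of $I$, which is at most $d$ (Proposition 5.1.6 \cite{HS}). So the Hilbert polynomial of $T$ has degree less than $d$.

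The second assertion follows from the first, since left exactness of $H^0_{m_R}$ gives $h_R(n+1)\le h_R(n)+\ell(H^0_{m_R}(I^n/I^{n+1}))$.
\end{proof}

Let $D$ be a local domain of dimension $d>0$, with quotient field $K$ and residue field $\kappa$. A discrete valuation of $K$ is a real valuation with infinite cyclic value group, which we do not require to be $\ZZ$. We call it a \emph{divisorial valuation of $D$} if it is nonnegative on $D$, is positive on $m_D$, and its residue field is finitely generated of transcendence degree $d-1$ over $\kappa$.

The following is a summary of classical results of Rees.

\begin{Theorem}\label{Rees}
Suppose that $D$ is complete and $I$ is a nonzero proper ideal of $D$. There are an integer $c_0\ge 0$ and a finite set $W$ of discrete valuations $v$ of $K$, nonnegative on $D$ and with $v(I)=1$, having the following properties.
\begin{enumerate}
\item[1)] If $n\ge 0$, $f\in D$ and $v(f)\ge n+c_0$ for all $v\in W$, then $f\in I^n$.
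\item[2)] Each $v\in W$ which is positive on $m_D$ is a divisorial valuation of $D$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $y_1,\ldots,y_r$ be nonzero generators of $I$. Since $D$ is analytically unramified, the normalization $S_i$ of $D[I/y_i]$ is a finitely generated $D$-algebra (Theorem 9.2.2 \cite{HS}). Let $W$ consist of the valuations of the rings $(S_i)_Q$, with $Q$ minimal over $y_iS_i$, scaled so that $v(I)=1$. These are the Rees valuations of $I$, and the integral closure $\overline{I^n}$ is the set of $f\in D$ with $v(f)\ge n$ for all $v\in W$ (Section 10.2 \cite{HS}). By Theorem 9.1.2 \cite{HS}, there is a $c_0$ with $\overline{I^{n+c_0}}\subset I^n$ for all $n\ge 0$. This gives 1).

If $Q\cap D=m_D$, then the residue field of $Q$ is finitely generated over $\kappa$. Since $D$ is universally catenary, the dimension formula shows that its transcendence degree is $d-{\rm ht}\,Q=d-1$ (Theorems 29.4 and 15.6 \cite{Ma}). This gives 2).
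\end{proof}

\begin{Lemma}\label{Refine}
Let $v$ be a divisorial valuation of $D$. There are a valuation $w$ of $K$, nonnegative on $D$, whose value group $\Gamma$ is free abelian of rank $d$, and an order preserving homomorphism $\rho:\Gamma\rightarrow\RR$ such that $v=\rho\circ w$.
\end{Lemma}

\begin{proof}
The residue field $F$ of $v$ is finite over a rational function field $\kappa(Y_1,\ldots,Y_{d-1})$. Extend the lexicographic monomial valuation of that field to a valuation $w'$ of $F$. Its value group $\Gamma'$ is torsion free and contains $\ZZ^{d-1}$ with finite index, so it is free of rank $d-1$.

Let $\pi$ be a uniformizer of $v$, and order $\Gamma=\ZZ\times\Gamma'$ lexicographically. For $f=\pi^iu$ with $v(u)=0$, set $w(f)=(i,w'(\overline u))$, where $\overline u\in F$ is the residue of $u$. This is the composite of $v$ and $w'$. It is positive on $m_D$, and it is zero on the units of $D$ because $w'$ is trivial on $\kappa$. Take $\rho(i,\gamma')=iv(\pi)$.
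\end{proof}

\section{Proofs of the main theorems}\label{MainSec}

Let $D$ be a local domain of dimension $d>0$ and $V$ be a finite set of divisorial valuations of $D$. For an ideal $J$ of $D$ and $t\in\RR$, define
$$
J_{V\ge t}=\{f\in J\mid v(f)\ge t\mbox{ for all }v\in V\},\qquad
\lambda_V(J,t)=\ell(J/J_{V\ge t}).
$$
This length is finite, since a power of $m_D$ multiplies $J$ into $J_{V\ge t}$. When $V=\{v\}$ we write $v$ in place of $V$.

For $0\ne z\in D$, let $b_V(z)=\max_{v\in V}v(z)$, taken to be $0$ if $V$ is empty. Then
\begin{equation}\label{Mult}
\lambda_V(J',t')\ge\lambda_V(J,t)\quad\mbox{whenever $zJ\subset J'$ and $t'\ge t+b_V(z)$,}
\end{equation}
because the kernel of the map $J\rightarrow J'/J'_{V\ge t'}$ given by multiplication by $z$ lies in $J_{V\ge t}$. In particular, taking $z=1$, we see that $\lambda_V$ is nondecreasing in both arguments.

\begin{Theorem}\label{Count}
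There is an integer $C\ge 0$, depending only on $D$ and $V$, such that
$$
\lambda_V(J^q,q(t+C))\ge q^d\lambda_V(J,t)
$$
for all ideals $J$ of $D$, all $t\in\RR$ and all integers $q\ge 1$.
\end{Theorem}

\begin{proof}
If $V$ is empty then both sides are zero. Suppose next that $V=\{v\}$, and take $w$, $\Gamma$ and $\rho$ from Lemma \ref{Refine}. For $\gamma\in\Gamma$, put
$$
{\rm gr}_{\gamma}J=\{f\in J\mid w(f)\ge\gamma\}/\{f\in J\mid w(f)>\gamma\}.
$$
Let $\Sigma$ be the set of values $\gamma$ of nonzero elements of $J$ with $\rho(\gamma)<t$. The ideals $\{f\in J\mid w(f)\ge\gamma\}$ for $\gamma\in\Sigma$ form a strict chain between $J$ and $J_{v\ge t}$. So $\Sigma$ is finite, and
\begin{equation}\label{Pieces}
\lambda_v(J,t)=\sum_{\gamma\in\Sigma}\ell({\rm gr}_{\gamma}J).
\end{equation}

As $K$ is the quotient field of $D$, there are nonzero $x_1,\ldots,x_r\in D$ whose $w$-values generate $\Gamma$. Fix an integer $C\ge v(x_1\cdots x_r)$. The values of the monomials $x_1^{i_1}\cdots x_r^{i_r}$ with $0\le i_1,\ldots,i_r<q$ meet every coset of $q\Gamma$. Choose a set $X$ of $q^d$ of these monomials, one for each coset. The elements
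$$
q\gamma+w(x)\qquad(\gamma\in\Sigma,\ x\in X)
$$
are distinct: the class modulo $q\Gamma$ determines $x$, and then $\gamma$ is determined since $\Gamma$ is torsion free. They satisfy $\rho(q\gamma+w(x))<q(t+C)$. If $f\in J$ has value $\gamma$, then multiplication by $f^{q-1}x$ induces an injection
$$
{\rm gr}_{\gamma}J\rightarrow{\rm gr}_{q\gamma+w(x)}J^q.
$$
Thus each term of (\ref{Pieces}) is a lower bound for $q^d$ terms of the corresponding sum for $\lambda_v(J^q,q(t+C))$, and no term of the latter sum is used twice. This proves the theorem for one valuation.

Now let $V=U\cup\{v\}$. By induction on the number of valuations, there is a constant $C$ which works for both $U$ and $\{v\}$. Choose $0\ne z\in D$ with $u(z)\ge C$ for all $u\in U$, and an integer $C'\ge C+v(z)$. Set
$$
J'=J_{U\ge t},\qquad L=(J^q)_{U\ge q(t+C)}.
$$
Then $z^q(J')^q\subset L$ and
$$
(J^q)_{V\ge q(t+C')}\subset L_{v\ge q(t+C')}\subset L\subset J^q.
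$$
Using these inclusions, then (\ref{Mult}), and then the choice of $C$, we get
\begin{align*}
\lambda_V(J^q,q(t+C'))&\ge\lambda_U(J^q,q(t+C))+\lambda_v(L,q(t+C'))\\
&\ge\lambda_U(J^q,q(t+C))+\lambda_v((J')^q,q(t+C))\\
&\ge q^d\lambda_U(J,t)+q^d\lambda_v(J',t)=q^d\lambda_V(J,t).
\end{align*}
So $C'$ works for $V$.
\end{proof}

We next apply this inequality to saturated powers.

\begin{Lemma}\label{Domain}
Suppose that $D$ is complete and $I$ is a nonzero proper ideal of $D$. Let $V$ be the set of valuations in the set $W$ of Theorem \ref{Rees} which are positive on $m_D$, and let $C$ be given by Theorem \ref{Count}. For $n\ge 1$, put
$$
J_n=(I^n)^{\rm sat},\qquad \mu(n)=\lambda_V(J_n,n-1-C).
$$
\begin{enumerate}
\item[1)] We have $\mu(n)=h_D(n)+O(n^{d-1})$.
\item[2)] Let $0\ne z\in D$, and let $q\ge 1$ and $N\ge q(n-1)+b_V(z)$ be integers. If $A\subset B$ are ideals of $D$ with $A\subset I^N$ and $zJ_n^q\subset B$, then $\ell(B/A)\ge q^d\mu(n)$.
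\end{enumerate}
\end{Lemma}

\begin{proof}
If $v\in W\setminus V$, then $v(y)=0$ for some $y\in m_D$. A power of $y$ multiplies $J_n$ into $I^n$, so $v(f)\ge n$ for all $f\in J_n$. Hence the elements of $E_n=(J_n)_{V\ge n-1-C}$ have value at least $n-1-C$ for every $v\in W$. With $c_1=1+C+c_0$, Theorem \ref{Rees} gives $I^n\subset E_n\subset I^{n-c_1}$ for $n\ge c_1$. As $E_n/I^n$ has finite length,
$$
0\le h_D(n)-\mu(n)=\ell(E_n/I^n)\le\ell(H^0_{m_D}(I^{n-c_1}/I^n)),
$$
and 1) follows from Lemma \ref{Error}.

In 2) we have $A\subset B_{V\ge N}$. So by (\ref{Mult}) and Theorem \ref{Count},
$$
\ell(B/A)\ge\lambda_V(B,N)\ge\lambda_V(J_n^q,q(n-1))\ge q^d\mu(n).\qedhere
$$
\end{proof}

It is no harder to prove convergence for modules than for the ring, and doing so gives Theorem \ref{Assoc} at once.

\begin{Theorem}\label{Complete}
Let $I$ be an ideal of a complete local ring $R$ of dimension $d$, and let $M$ be a finitely generated $R$-module. Then
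$$
\lim_{N\rightarrow\infty}\frac{h_M(N)}{N^d/d!}=\sum_{P\in{\rm Min}_d(R)}\ell_{R_P}(M_P)\,\epsilon(I(R/P)).
$$
\end{Theorem}

\begin{proof}
Both sides are zero if $I=R$, and both are $\ell(M)$ if $I\ne R$ and $d=0$. So assume that $I\ne R$ and $d>0$.

Fix a filtration $0=M_0\subset\cdots\subset M_r=M$ and isomorphisms $M_j/M_{j-1}\cong R/P_j$, where the $P_j$ are primes. For a submodule $L$ of $M$, let $L^{(j)}$ be the image of $L\cap M_j$ in $R/P_j$; it is an ideal. If $L_1\subset L_2$, then the modules $L_2^{(j)}/L_1^{(j)}$ are the factors of the filtration of $L_2/L_1$ by the submodules $(L_2\cap M_j)/(L_1\cap M_j)$. Therefore
\begin{equation}\label{Split}
\ell(L_2/L_1)=\sum_{j=1}^r\ell(L_2^{(j)}/L_1^{(j)}).
\end{equation}

Fix $j$, and write $P=P_j$, $D=R/P$ and
$$
A_N=(I^NM)^{(j)},\qquad B_N=(I^NM:_Mm_R^{\infty})^{(j)}.
$$
We claim that
\begin{equation}\label{Claim}
\lim_{N\rightarrow\infty}\frac{\ell(B_N/A_N)}{N^d/d!}=
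\begin{cases}
\epsilon(ID)&\mbox{if }\dim D=d,\\
0&\mbox{if }\dim D<d.
\end{cases}
\end{equation}
Localizing the filtration shows that each prime $Q\in{\rm Min}_d(R)$ occurs $\ell_{R_Q}(M_Q)$ times among the $P_j$. So the theorem follows from (\ref{Split}) and (\ref{Claim}).

We first bound $\ell(B_N/A_N)$ from above. We have $IA_N\subset A_{N+1}$, and the Artin--Rees lemma for $M_j\subset M$ gives an integer $c\ge 0$ with
\begin{equation}\label{AR}
A_N\subset I^{N-c}D\quad\mbox{for }N\ge c.
\end{equation}
Since $B_N/A_N\subset H^0_{m_R}(D/A_N)$, left exactness and Lemma \ref{Error} give
\begin{align*}
\ell(B_N/A_N)&\le h_D(N-c)+\ell(H^0_{m_R}(I^{N-c}D/A_N))\\
&=h_D(N-c)+O(N^{d-1}).
\end{align*}
If $\dim D<d$, then $h_D(N)=O(N^{d-1})$ by Lemma \ref{Error}, and (\ref{Claim}) holds. If $\dim D=d$, we obtain
\begin{equation}\label{Upper}
\limsup_{N\rightarrow\infty}\frac{\ell(B_N/A_N)}{N^d/d!}\le\epsilon(ID).
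\end{equation}
This proves (\ref{Claim}) when $ID=0$, since then $\epsilon(ID)=0$.

It remains to find a lower bound when $\dim D=d$ and $ID\ne 0$. Let $V$, $J_n$ and $\mu(n)$ be as in Lemma \ref{Domain} for the ideal $ID$ of $D$. Since $P$ is a minimal prime, there are $s\in R\setminus P$ and $e\ge 1$ with $sP^e=0$. Let $z\ne 0$ be the image of $s$ in $D$.

Fix $n\ge 1$, and for $N\ge 1$ put
$$
q=\lceil N/n\rceil+e.
$$
Let $\tilde J_n$ be the inverse image of $J_n$ in $R$, and choose $k$ with $m_R^k\tilde J_n\subset I^n+P$. Then
$$
m_R^{kq}s\tilde J_n^q\subset s(I^n+P)^q\subset I^{n(q-e)}\subset I^N.
$$
Hence $s\tilde J_n^q\subset(I^N)^{\rm sat}$. Since $(I^N)^{\rm sat}M_j\subset(I^NM:_Mm_R^{\infty})\cap M_j$, it follows that
\begin{equation}\label{Lift}
zJ_n^q\subset(I^N)^{\rm sat}D\subset B_N.
\end{equation}
Also $q(n-1)\le N-N/n+(e+1)(n-1)$, so for all large $N$,
\begin{equation}\label{Room}
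N-c\ge q(n-1)+b_V(z).
\end{equation}
By (\ref{AR}), (\ref{Lift}) and (\ref{Room}), we may apply 2) of Lemma \ref{Domain}, with $N-c$ in place of $N$. It gives $\ell(B_N/A_N)\ge q^d\mu(n)\ge(N/n)^d\mu(n)$ for all large $N$. Thus
$$
\liminf_{N\rightarrow\infty}\frac{\ell(B_N/A_N)}{N^d/d!}\ge\frac{\mu(n)}{n^d/d!}\quad\mbox{for every }n\ge 1.
$$
By 1) of Lemma \ref{Domain}, the limsup of the right hand side as $n\rightarrow\infty$ is $\epsilon(ID)$. Together with (\ref{Upper}), this proves (\ref{Claim}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{Limit} and \ref{Assoc}]
Let $R$ be any local ring of dimension $d$ and $M$ be a finitely generated $R$-module. By flatness of completion,
$$
H^0_{m_R}(M/I^nM)\otimes_R\hat R\cong H^0_{m_{\hat R}}(\hat M/I^n\hat M),
$$
so $h_M(n)=h_{\hat M}(n)$. By Theorem \ref{Complete}, the limit
$$
\epsilon(I;M):=\lim_{n\rightarrow\infty}\frac{h_M(n)}{n^d/d!}
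=\sum_{Q\in{\rm Min}_d(\hat R)}\ell_{\hat R_Q}(\hat M_Q)\,\epsilon(I(\hat R/Q))
$$
exists, and it is finite by Lemma \ref{Error}. The case $M=R$ is Theorem \ref{Limit}.

The formula shows that $\epsilon(I;M)$ is additive on short exact sequences. For a prime $P$ of $R$, the number $\epsilon(I;R/P)$ is $\epsilon(I(R/P))$ if $\dim R/P=d$, and is zero otherwise by Lemma \ref{Error}. Applying additivity to a prime filtration of $R$ gives Theorem \ref{Assoc}.
\end{proof}

\section{Amao multiplicities}\label{AmaoSec}

Theorem \ref{Amao} is obtained by raising the first inclusion of (\ref{Lift}) to a power.

\begin{proof}[Proof of Theorem \ref{Amao}]
Write $H_N=(I^N)^{\rm sat}$. By flatness $H_N\hat R=(I^N\hat R)^{\rm sat}$, so completion changes none of the lengths involved, and we may take $R$ to be complete. If $I=R$ then both sides of the formula are zero, and if $I\ne R$ and $d=0$ then both are $\ell(R)$. Assume that $I\ne R$ and $d>0$.

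Since $H_N^p\subset H_{Np}$, we have $\ell(H_N^p/I^{Np})\le h_R(Np)$. Therefore
\begin{equation}\label{AmaoUpper}
\frac{a(I^N,H_N)}{N^d}\le\epsilon(I)\quad\mbox{for all }N\ge 1.
\end{equation}

For the opposite bound, use the notation of the proof of Theorem \ref{Complete} with $M=R$. Let $\Lambda$ be the set of $j$ such that $\dim R/P_j=d$ and $I\not\subset P_j$. Write $\mu_j$ for the function $\mu$ attached to $j\in\Lambda$. Fix $n$, and take $N$ so large that (\ref{Room}) holds for every $j\in\Lambda$. For such a $j$ and every $p\ge 1$, (\ref{Lift}), (\ref{AR}) and (\ref{Room}) give
$$
z^pJ_n^{pq}\subset H_N^pD\subset(H_N^p)^{(j)},\qquad (I^{Np})^{(j)}\subset I^{Np-c}D
$$
and
$$
Np-c\ge p(N-c)\ge pq(n-1)+b_V(z^p).
$$
By 2) of Lemma \ref{Domain}, the length of $(H_N^p)^{(j)}/(I^{Np})^{(j)}$ is at least $(pq)^d\mu_j(n)$, which is at least $(pN/n)^d\mu_j(n)$. Sum over $j\in\Lambda$ using (\ref{Split}), let $p\rightarrow\infty$, and then let $N\rightarrow\infty$. The result is
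$$
\liminf_{N\rightarrow\infty}\frac{a(I^N,H_N)}{N^d}\ge\sum_{j\in\Lambda}\frac{\mu_j(n)}{n^d/d!}.
$$
By 1) of Lemma \ref{Domain} and Theorem \ref{Limit}, the right hand side tends to $\sum_{j\in\Lambda}\epsilon(I(R/P_j))$ as $n\rightarrow\infty$. This sum is $\epsilon(I)$ by Theorem \ref{Assoc}. With (\ref{AmaoUpper}), the proof is complete.
\end{proof}

\end{document}
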